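\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}\,}
\def\ind{\mathrm{ind}\,}
\def\Cas{\mathrm{Cas}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Spin{\mathrm{Spin}}
\def\G{\mathrm{G}}
\def\Gr{\mathrm{Gr}}
\def\C{\mathbb{C}}
\def\HP{\mathbb{H}P}
\def\Sh{\mathrm{S}_{1/2}}
\def\St{\mathrm{S}_{3/2}}
\def\Kmin{K_{\min}}
\def\Rmax{\Ric_{\max}}
\def\la{\langle}
\def\ra{\rangle}
\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\mm{\mathfrak{m}}
\def\OO{\mathcal{O}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title{Rarita-Schwinger fields and sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

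\begin{abstract}
We prove vanishing theorems for Rarita-Schwinger fields under lower bounds on the sectional curvature. On a non-flat compact Einstein spin manifold of non-negative sectional curvature and dimension $n\ge 19$ the Rarita-Schwinger operator has trivial kernel. For normal homogeneous Einstein spaces this holds in the optimal range $n\ge 9$. As a consequence, the classification of symmetric spaces with Rarita-Schwinger fields extends to all strongly isotropy irreducible spaces. A version of the vanishing theorem holds in every dimension $n\ge4$ and without the Einstein condition. It is sharp on $\HP^2$, and it gives an index obstruction to Einstein metrics of non-negative sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

A Rarita-Schwinger field on a Riemannian spin manifold is a spinor-valued $1$-form which is annihilated by Clifford multiplication and by the twisted Dirac operator $D_{TM}$. The equation goes back to the description of particles of spin $\tfrac32$ in \cite{RS}, and its solutions on compact manifolds produce massless fermions in Kaluza-Klein theories (cf.\ \cite{witten}). In contrast to harmonic spinors, these fields are not excluded by positive scalar curvature, because the square of $D_{TM}$ involves the full curvature tensor. It is therefore natural to ask which curvature conditions do exclude them.

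The basic Weitzenb\"ock formulas are due to M.Y.~Wang \cite{wang} and to Branson and Hijazi \cite{BH}. Homma and Semmelmann showed in \cite{HS} that irreducible symmetric spaces of compact type and positive quaternion K\"ahler manifolds carry Rarita-Schwinger fields only in dimension $8$, and they listed the spaces which do. Later, B\"ar and Mazzeo \cite{BM} found negative Einstein manifolds with arbitrarily many such fields. Nearly K\"ahler and nearly parallel $\G_2$-manifolds were treated by Ohno and Tomihisa \cite{OT} and by Ohno \cite{ohno}. The general vanishing theorem closest to ours is that of Bettiol and Goodman \cite{BG}. They control the curvature term of $D_{TM}^2$ by the eigenvalues of the curvature operator, and obtain $\ind D_{TM}=0$ if, for instance, this operator is $\frac{n(n+7)}{n+16}$-positive and $\Ric\le\frac{\scal}{8}$. For positive sectional curvature the vanishing of the index was proved by Dessai \cite{dessai} under symmetry assumptions. Whether non-negative sectional curvature restricts the elliptic genus, which contains this index as a coefficient, was asked in \cite{HW}. We know of no earlier result which excludes Rarita-Schwinger fields in high dimensions by a lower bound on the sectional curvature.

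In this article we replace the symmetry assumption of \cite{HS} by such a bound. Let $\Kmin$ and $\Rmax$ be the smallest sectional curvature and the largest eigenvalue of the Ricci tensor at a point. Our main result, Theorem \ref{main}, says that $D_{TM}$ has trivial kernel on a compact spin manifold of dimension $n\ge4$ if
\begin{equation}\label{hyp}
(n+18)\,\Rmax\;\le\;2\,\scal\,+\,2n(n+2)\,\Kmin\ ,
\end{equation}
with strict inequality at some point. The space $\HP^2$ satisfies \eqref{hyp} with equality and carries a Rarita-Schwinger field. For $n\ge19$ the theorem applies to all non-flat Einstein metrics of non-negative sectional curvature, and some negative curvature is allowed as well. By a second estimate we show that normal homogeneous Einstein spaces of positive scalar curvature have no Rarita-Schwinger fields for $n\ge 9$ (Theorem \ref{normal}). This range is optimal, and it leads to the classification of the strongly isotropy irreducible spaces with Rarita-Schwinger fields (Theorem \ref{iso}). As applications we obtain the vanishing of $\ind D_{TM}$, some cases of the conjecture of Stolz on the Witten genus, and explicit Fano manifolds with K\"ahler-Einstein metrics but without any Einstein metric of non-negative sectional curvature.

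The proof of the main theorem has two ingredients. The first is a Weitzenb\"ock formula in which the scalar curvature has twice its usual weight; on $\tfrac32$-spinors it is one of the formulas of \cite{BH}. The second is a new and sharp estimate of the curvature term, obtained by averaging Jacobi operators over the unit sphere. Such averages are familiar for symmetric tensors (cf.\ \cite{BeM}), and sectional curvature estimates for the Weitzenb\"ock term on forms were recently given in \cite{zhang}. What makes the method work for spinor-valued $1$-forms is the choice of the test form \eqref{test}. In the homogeneous case we use instead the algebraic identity underlying Kostant's cubic Dirac operator \cite{kostant}.

One would like to have the vanishing theorem for all non-flat Einstein metrics of non-negative sectional curvature in dimension $n\ge 9$. We do not prove this. For $9\le n\le 18$ we need either normal homogeneity or a small positive lower bound on the sectional curvature. Remark \ref{limit} shows that our pointwise estimate cannot be improved in even dimensions.

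\section{Preliminaries}

All manifolds are connected and without boundary. Let $(M^n,g)$ be a Riemannian spin manifold with spinor bundle $\Sh$ and Dirac operator $D$. We identify $TM$ with $T^*M$, write $\la\cdot,\cdot\ra$ for the real part of the Hermitian product, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the corresponding $L^2$-product and norm. Indices refer to a local orthonormal frame $\{e_i\}$, with $e_i\cdot e_j+e_j\cdot e_i=-2\delta_{ij}$, and repeated indices are summed. For a section $\psi$ of $\Sh\otimes TM$ we put $\psi_k=\psi(e_k)$ and $\nabla_i\psi_k=(\nabla_{e_i}\psi)(e_k)$. We use the operators
\begin{gather*}
\mu\psi=e_k\cdot\psi_k\ ,\qquad (D_{TM}\psi)_k=e_i\cdot\nabla_i\psi_k\ ,\qquad (\Ric\,\psi)_k=\Ric_{kl}\,\psi_l\ ,\\
\delta\psi=-\nabla_k\psi_k\ ,\qquad (d\psi)_{kl}=\nabla_k\psi_l-\nabla_l\psi_k\ ,
\end{gather*}
where $|d\psi|^2=\sum_{k<l}|(d\psi)_{kl}|^2$. The bundle $\St$ is the kernel of $\mu$. Its orthogonal complement is the image of the map $\iota$ given by $(\iota\varphi)_k=-\frac1n e_k\cdot\varphi$. The {\it Rarita-Schwinger operator} is $Q=(\id-\iota\circ\mu)\circ D_{TM}$ acting on $\Gamma(\St)$. A {\it Rarita-Schwinger field} is a section of $\St$ in the kernel of $D_{TM}$.

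Our sign convention is $R_{ijkl}=g(R(e_i,e_j)e_l,e_k)$, so that the unit sphere has $R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$. The curvature of $\Sh$ is $R^S_{kl}=-\frac14R_{klij}\,e_i\cdot e_j$, and it satisfies $e_k\cdot R^S_{lk}=-\frac12\Ric(e_l)$. The Lichnerowicz formulas (cf.\ \cite{LM}, Ch.~II, \S 8) are
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\tfrac{\scal}{4}\qquad\mbox{and}\qquad D_{TM}^2=\nabla^*\nabla+\tfrac{\scal}{4}+B\ ,
\end{equation}
where $B$ is the symmetric endomorphism
\begin{equation}\label{B}
(B\psi)_k\;=\;\tfrac12\,R_{ijkl}\,e_i\cdot e_j\cdot\psi_l\;=\;-2\,R^S_{kl}\,\psi_l\ .
\end{equation}
The next lemma collects known identities (cf.\ \cite{wang}, \cite{BH}). We include the proof since the constants matter.

\begin{elem}\label{wbf}
Let $M$ be compact and $\psi\in\Gamma(\Sh\otimes TM)$. Then
\begin{enumerate}
\item[(i)] $\;\|d\psi\|^2+\|\delta\psi\|^2=\|\nabla\psi\|^2+\big((\Ric+\tfrac12B)\psi,\psi\big)$,
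\item[(ii)] $\;\mu D_{TM}\psi=2\,\delta\psi-D\mu\psi$,
\item[(iii)] $\;\delta D_{TM}\psi=D\,\delta\psi-\tfrac12\,\mu(\Ric\,\psi)$.
\end{enumerate}
\end{elem}
\begin{proof}
The Ricci identity gives
\begin{equation}\label{ricci}
\nabla_l\nabla_k\psi_l-\nabla_k\nabla_l\psi_l\;=\;\Ric_{kl}\,\psi_l+R^S_{lk}\,\psi_l\;=\;(\Ric\,\psi+\tfrac12B\psi)_k\ .
\end{equation}
Now $|d\psi|^2=|\nabla\psi|^2-\la\nabla_k\psi_l,\nabla_l\psi_k\ra$. Integrating the last term by parts twice and using \eqref{ricci} proves (i). Equation (ii) is the Clifford relation applied to $e_k\cdot e_i\cdot\nabla_i\psi_k$. For (iii) we multiply \eqref{ricci} by $-e_k$ and use $e_k\cdot R^S_{lk}\psi_l=-\frac12\mu(\Ric\,\psi)$.
\end{proof}

Suppose that $D_{TM}\psi=0$. Eliminating $\|\nabla\psi\|^2$ between (i) and \eqref{lich} we find
\begin{equation}\label{key}
2\,\|d\psi\|^2+2\,\|\delta\psi\|^2+\big((\tfrac{\scal}{2}-2\,\Ric+B)\psi,\psi\big)\;=\;0\ .
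\end{equation}
Moreover, by (ii) and (iii) the spinor $\varphi=\mu\psi$ satisfies
\begin{equation}\label{phi}
D\varphi=2\,\delta\psi\qquad\mbox{and}\qquad D^2\varphi=\mu(\Ric\,\psi)\ .
\end{equation}
For Einstein metrics these equations simplify. The first assertion below is essentially contained in \cite{HS}.

\begin{epr}\label{einstein}
Let $(M^n,g)$, $n\ge3$, be a compact spin manifold with $\Ric=\lambda g$ and $\lambda>0$. Then $\ker Q=\ker D_{TM}$, and this is the space of Rarita-Schwinger fields. Each of its elements satisfies
$$
(B\psi,\psi)\;\le\;-\max\big\{\tfrac{n-4}{2},\tfrac{n+4}{6}\big\}\,\lambda\,\|\psi\|^2\ .
$$
\end{epr}
\begin{proof}
If $D_{TM}\psi=0$, then $D^2\mu\psi=\lambda\,\mu\psi$ by \eqref{phi}. Friedrich's inequality \cite{friedrich} gives $D^2\ge\frac{n^2}{4(n-1)}\lambda>\lambda$. Hence $\mu\psi=0$ and $\delta\psi=0$. Conversely, let $\psi\in\ker Q$. Then $D_{TM}\psi=2\,\iota(\delta\psi)$ by Lemma \ref{wbf}(ii). Since $\delta\circ\iota=\frac1nD$, part (iii) of the lemma gives $\frac2nD\delta\psi=D\delta\psi$. Thus $\delta\psi$ is a harmonic spinor, so it vanishes, and $D_{TM}\psi=0$.

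The bound with $\frac{n-4}{2}$ follows from \eqref{key}. For the other one we use $|d\psi|^2\le2|\nabla\psi|^2$ in Lemma \ref{wbf}(i), and then \eqref{lich}:
$$
\lambda\|\psi\|^2+\tfrac12(B\psi,\psi)\;\le\;\|\nabla\psi\|^2\;=\;-\tfrac n4\lambda\|\psi\|^2-(B\psi,\psi)\ .\qedhere
$$
\end{proof}

\section{The curvature term of the twisted Dirac operator}

In this section we work at one point, and $R$ may be any algebraic curvature tensor. For a spinor-valued $1$-form $\psi$ and a unit vector $X$ we define a new spinor-valued $1$-form by
\begin{equation}\label{test}
\psi^X(Y)\;=\;\psi(Y)\,+\,Y\cdot X\cdot\psi(X)\ .
\end{equation}
We evaluate the Jacobi operator of $X$ on $\psi^X$ and average with respect to the invariant probability measure on the unit sphere:
$$
\mathcal J_R(\psi)\;=\;n(n+2)\int_{S^{n-1}}R(X,e_a,X,e_b)\,\la\psi^X_a,\psi^X_b\ra\,dX\ .
$$
If $R$ has non-negative sectional curvature, then the matrix $R(X,e_a,X,e_b)$ is positive semi-definite, and so $\mathcal J_R(\psi)\ge0$.

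\begin{elem}\label{average}
For every algebraic curvature tensor $R$ and every $\psi$,
$$
\mathcal J_R(\psi)\;=\;6\,\la B\psi,\psi\ra+(n+6)\,\la\Ric\,\psi,\psi\ra+\scal\,|\psi|^2-2\,\la\mu(\Ric\,\psi),\mu\psi\ra\ .
$$
\end{elem}
\begin{proof}
We use the moments $\int X_iX_j\,dX=\frac1n\delta_{ij}$ and
$$
n(n+2)\int X_iX_jX_pX_q\,dX\;=\;\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}\ .
$$
With $\chi=X\cdot\psi(X)$ we have $\psi^X_a=\psi_a+e_a\cdot\chi$. Accordingly we write $\mathcal J_R(\psi)=I_0+2I_1+I_2$, where $I_k$ has degree $k$ in $\chi$. Clearly
$$
I_0\;=\;(n+2)\,\la\Ric\,\psi,\psi\ra\ .
$$
Since $\la e_a\cdot\chi,e_b\cdot\chi\ra=\delta_{ab}|\psi(X)|^2$, the quadratic term involves only the Ricci tensor:
$$
I_2\;=\;n(n+2)\int\Ric(X,X)\,|\psi(X)|^2\,dX\;=\;\scal\,|\psi|^2+2\,\la\Ric\,\psi,\psi\ra\ .
$$
For the mixed term we insert $\chi=X_pX_q\,e_p\cdot\psi_q$ and obtain
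$$
I_1\;=\;(\Ric_{ab}\,\delta_{pq}+R_{qapb}+R_{paqb})\,\la\psi_a,e_b\cdot e_p\cdot\psi_q\ra\ .
$$
The first summand equals $-\la\mu(\Ric\,\psi),\mu\psi\ra$. The second equals $2\la B\psi,\psi\ra$, by \eqref{B} and $R_{qapb}=R_{bpaq}$. In the third we split $e_b\cdot e_p$ into its symmetric part $-\delta_{bp}$ and its skew-symmetric part. The Bianchi identity $R_{paqb}-R_{baqp}=R_{bpaq}$ gives
$$
R_{paqb}\,e_b\cdot e_p\;=\;\Ric_{aq}+\tfrac12\,R_{bpaq}\,e_b\cdot e_p\ ,
$$
so the third summand equals $\la\Ric\,\psi,\psi\ra+\la B\psi,\psi\ra$. Therefore
$$
I_1\;=\;3\,\la B\psi,\psi\ra+\la\Ric\,\psi,\psi\ra-\la\mu(\Ric\,\psi),\mu\psi\ra\ ,
$$
and the lemma follows.
\end{proof}

For the curvature tensor $R^1$ of the unit sphere, \eqref{B} gives $\la B\psi,\psi\ra=|\psi|^2-|\mu\psi|^2$. Hence $\mathcal J_{R^1}(\psi)=2(n+2)(n|\psi|^2-|\mu\psi|^2)$. Since $\mathcal J_R$ is linear in $R$ and $R-\Kmin R^1$ has non-negative sectional curvature, we have proved

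\begin{epr}\label{estimate}
Every spinor-valued $1$-form $\psi$ satisfies
\begin{align*}
6\,\la B\psi,\psi\ra\;\ge\;&-(n+6)\,\la\Ric\,\psi,\psi\ra-\scal\,|\psi|^2+2\,\la\mu(\Ric\,\psi),\mu\psi\ra\\
&+2(n+2)\,\Kmin\,(n|\psi|^2-|\mu\psi|^2)\ .
\end{align*}
In particular, if $\Ric=\lambda g$ and $\psi\in\St$, then
\begin{equation}\label{estE}
\la B\psi,\psi\ra\;\ge\;\tfrac13\,\big(n(n+2)\,\Kmin-(n+3)\,\lambda\big)\,|\psi|^2\ .
\end{equation}
\end{epr}

\begin{ere}\label{limit}
The estimate \eqref{estE} is sharp for $\Kmin=0$ in every even dimension $n\ge4$. Let $J$ be an orthogonal complex structure, and let $R$ be the algebraic curvature tensor with $R(X,Y,X,Y)=g(JX,Y)^2$. It has $\Kmin=0$ and $\lambda=1$, and the Jacobi operator of a unit vector $X$ is the projection onto $JX$. For a spinor $\varphi$ put
$$
\psi(Y)=JY\cdot\varphi+Y\cdot\varphi'\qquad\mbox{with}\qquad\varphi'=\tfrac1n\,e_k\cdot Je_k\cdot\varphi\ .
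$$
Then $\psi\in\St$, and $\psi\neq0$ for generic $\varphi$. The Clifford relations give $\psi^X(JX)=0$. Hence $\mathcal J_R(\psi)=0$ and $\la B\psi,\psi\ra=-\frac{n+3}{3}|\psi|^2$.

This is to be compared with Proposition \ref{einstein}. We have $\frac{n+3}{3}<\frac{n-4}{2}$ exactly for $n\ge19$. On the other hand, $\frac{n+3}{3}$ always exceeds $\frac n4$, so the Lichnerowicz formula \eqref{lich} alone would not suffice.
\end{ere}

\section{The kernel of the Rarita-Schwinger operator}

We now combine the integral formulas with pointwise estimates of $B$, first for arbitrary metrics and then for more special ones.

\subsection{Manifolds with a lower bound on the sectional curvature}

Without the Einstein condition the term $\la\mu(\Ric\,\psi),\mu\psi\ra$ in Proposition \ref{estimate} has no sign. However, its integral is non-negative on the kernel of $D_{TM}$, by \eqref{phi}.

\begin{ath}\label{main}
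Let $(M^n,g)$, $n\ge4$, be a compact spin manifold. Suppose that the function
$$
f\;=\;2\,\scal+2n(n+2)\,\Kmin-(n+18)\,\Rmax
$$
is non-negative and does not vanish identically. Then $\ker D_{TM}=0$. In particular, $M$ has no non-trivial Rarita-Schwinger fields.
\end{ath}
\begin{proof}
From $\Kmin\le\frac{\scal}{n(n-1)}$ and $\Rmax\ge\frac{\scal}{n}$ we obtain
\begin{equation}\label{scal}
0\;\le\;f\;\le\;\tfrac{3(n-2)(n-3)}{n(n-1)}\,\scal\ .
\end{equation}
Thus $\scal\ge0$. Since $2(n+2)\le n(n-1)$ for $n\ge4$, it follows that $2(n+2)\Kmin\le\scal$.

Let $D_{TM}\psi=0$ and $\varphi=\mu\psi$. We multiply \eqref{key} by $6$ and insert Proposition \ref{estimate}. This gives
$$
0\;\ge\;12\,\|d\psi\|^2+12\,\|\delta\psi\|^2+2\,(\mu(\Ric\,\psi),\varphi)-\int_M\scal\,|\varphi|^2+\int_Mf\,|\psi|^2\ .
$$
By \eqref{phi} and \eqref{lich},
$$
12\,\|\delta\psi\|^2+2\,(\mu(\Ric\,\psi),\varphi)\;=\;5\,\|D\varphi\|^2\;\ge\;\tfrac54\int_M\scal\,|\varphi|^2\ .
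$$
Hence $\int_Mf|\psi|^2\le0$, and $\psi$ vanishes on the non-empty open set where $f>0$. By the unique continuation theorem \cite{aronszajn} for the Laplace type operator $D_{TM}^2$, it vanishes everywhere.
\end{proof}

\begin{ere}
In particular, $\ker D_{TM}=0$ if $\Kmin\ge0$ and $\Rmax<\frac{2\,\scal}{n+18}$. Some assumption on the Ricci tensor is needed here. Indeed, the product of $\HP^2$ and a flat torus with parallel spinors carries Rarita-Schwinger fields (cf.\ \cite{HS}, \cite{BM}).

For large $n$ the constant can be improved. If the second summand in \eqref{test} is multiplied by $t>0$, we obtain $I_0+2tI_1+t^2I_2\ge0$ for $\Kmin\ge0$. With $t=\frac32$ the same proof shows that $\Kmin\ge0$ and $\Rmax<\frac{9\,\scal}{4n+110}$ imply $\ker D_{TM}=0$.
\end{ere}

\subsection{The Rarita-Schwinger operator on Einstein manifolds}

For Einstein metrics we obtain a statement about the whole kernel of $Q$, and a better constant for $n<8$. We put
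$$
\kappa_n\;=\;\frac{1}{2n}\quad\mbox{for }\;3\le n\le8\ ,\qquad\quad\kappa_n\;=\;\frac{18-n}{2n(n+2)}\quad\mbox{for }\;n\ge8\ .
$$

\begin{ath}\label{thmE}
Let $(M^n,g)$, $n\ge3$, be a compact spin manifold with $\Ric=\lambda g$, $\lambda>0$, and $\Kmin\ge\kappa_n\lambda$.
\begin{enumerate}
\item[(i)] If $\Kmin>\kappa_n\lambda$ at some point, then $\ker Q=0$. In particular, $\ker Q=0$ if $n\ge19$ and the sectional curvature is non-negative.
\item[(ii)] If $n=8$, then $\ker Q\neq0$ if and only if $M$ is homothetic to $\HP^2$.
\end{enumerate}
\end{ath}
\begin{proof}
The constants are chosen so that \eqref{estE} reads
$$
\la B\psi,\psi\ra\;\ge\;\Big(\tfrac{n(n+2)}{3}\,(\Kmin-\kappa_n\lambda)-\max\big\{\tfrac{n-4}{2},\tfrac{n+4}{6}\big\}\,\lambda\Big)\,|\psi|^2\ .
$$
Let $\psi\in\ker Q$. By Proposition \ref{einstein} it vanishes where $\Kmin>\kappa_n\lambda$, and (i) follows from unique continuation.

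For $n=8$ the two estimates give $(B\psi,\psi)=-2\lambda\|\psi\|^2$. Since $\frac{\scal}{4}=2\lambda$, formula \eqref{lich} shows that $\psi$ is parallel. As $M$ has positive sectional curvature, it is irreducible, and it is simply connected by Synge's theorem. By \cite{HS}, Prop.~4.11, an irreducible compact spin manifold with a non-trivial parallel Rarita-Schwinger field is hyperk\"ahler or one of the symmetric spaces $\HP^2$, $\Gr_2(\C^4)$, $\G_2/\SO(4)$ and $\SU(3)$. Only $\HP^2$ has positive sectional curvature. Conversely, $\HP^2$ has $\Kmin=\frac{\lambda}{16}=\kappa_8\lambda$, and $\ker Q\ne0$ by \cite{HS}, Th.~4.3.
\end{proof}

\subsection{The Rarita-Schwinger operator on normal homogeneous spaces}

Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\gg$. Let $H$ be a closed subgroup and $\mm=\hh^\perp$. We give $M=G/H$ the induced metric and assume that it is spin. The spin structure need not be homogeneous, since the following calculation takes place at the base point. Choose orthonormal bases $\{e_i\}$ of $\mm$ and $\{h_\alpha\}$ of $\hh$, and put
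$$
a^\alpha_{ij}=\la[e_i,e_j],h_\alpha\ra\ ,\qquad\tau_{ijk}=\la[e_i,e_j],e_k\ra\ ,\qquad\tau_p=e_p\lrcorner\,\tau\ .
$$
Then $a^\alpha$ and $\tau_p$ are $2$-forms on $\mm$, and the Jacobi identity of $\gg$ implies
\begin{equation}\label{jacobi}
a^\alpha\wedge a^\alpha+\tau_p\wedge\tau_p\;=\;0\ .
\end{equation}
The sectional curvature of an orthonormal pair is $|[X,Y]_\hh|^2+\frac14|[X,Y]_\mm|^2$ (cf.\ \cite{besse}, Ch.~7). Hence
\begin{equation}\label{curv}
R_{ijkl}\;=\;a^\alpha_{ij}a^\alpha_{kl}\,+\,\tfrac12\,\tau_{ijp}\tau_{klp}\,-\,\tfrac14\,(\tau_{ikp}\tau_{jlp}-\tau_{ilp}\tau_{jkp})\ ,
\end{equation}
because the right-hand side has this sectional curvature and satisfies the Bianchi identity by \eqref{jacobi}. In particular $\Ric=C+L$, where
$$
C_{jl}=a^\alpha_{ij}a^\alpha_{il}\qquad\mbox{and}\qquad L_{jl}=\tfrac14\,\tau_{ijp}\tau_{ilp}
$$
are positive semi-definite.

The element $h_\alpha$ acts on spinor-valued $1$-forms by the skew-symmetric operator $\sigma_\alpha+A_\alpha$, where $\sigma_\alpha=\frac14a^\alpha_{ij}\,e_i\cdot e_j$ and $(A_\alpha\psi)_k=a^\alpha_{lk}\psi_l$. The Casimir operator $\Cas=-\sum_\alpha(\sigma_\alpha+A_\alpha)^2$ is therefore non-negative. We also need the symmetric operators
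$$
\Theta=\tfrac16\,\tau_{ijk}\,e_i\cdot e_j\cdot e_k\qquad\mbox{and}\qquad(T\psi)_k=\tfrac12\,\tau_{ilk}\,e_i\cdot\psi_l\ .
$$

\begin{elem}\label{kostant}
On a normal homogeneous space,
$$
B\;=\;\Cas+(T+\tfrac12\Theta)^2-\Ric-\tfrac{\scal}{6}+\tfrac{\tr C}{24}\ .
$$
\end{elem}
\begin{proof}
Let $B_1,B_2,B_3$ be the contributions of the three summands of \eqref{curv} to \eqref{B}. We have $B_1=-2\sum\sigma_\alpha A_\alpha$ and $C=-\sum A_\alpha^2$. Thus
$$
B_1\;=\;\Cas+\textstyle\sum\sigma_\alpha^2-C\ .
$$
The relation $\Theta\cdot e_i+e_i\cdot\Theta=-\tau_{ipq}\,e_p\cdot e_q$ gives
$$
B_2\;=\;\tfrac12\,(\Theta T+T\Theta)\ .
$$
Next, $(T^2\psi)_k=-\frac14\tau_{ikp}\tau_{jlp}\,e_i\cdot e_j\cdot\psi_l$. Splitting $e_i\cdot e_j$ into its symmetric and skew-symmetric parts we find
$$
B_3\;=\;T^2-L\ .
$$
Adding up,
$$
B\;=\;\Cas+(T+\tfrac12\Theta)^2-\Ric-\big(\tfrac14\Theta^2-\textstyle\sum\sigma_\alpha^2\big)\ .
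$$
The last bracket is a scalar, as in \cite{kostant} (see also \cite{agricola}). Indeed, in the Clifford algebra
$$
\Theta^2=|\tau|^2-\tau_p\wedge\tau_p\qquad\mbox{and}\qquad-4\textstyle\sum\sigma_\alpha^2=\sum|a^\alpha|^2-a^\alpha\wedge a^\alpha\ ,
$$
where $|\tau|^2=\frac23\tr L$ and $\sum|a^\alpha|^2=\frac12\tr C$. By \eqref{jacobi} the bracket equals $\frac16\tr L+\frac18\tr C=\frac{\scal}{6}-\frac{\tr C}{24}$.
\end{proof}

\begin{ath}\label{normal}
Let $M^n$ be a non-flat compact normal homogeneous spin manifold with $\Rmax\le\frac{\scal}{9}$. Then $\ker D_{TM}=0$. In particular, $\ker Q=0$ on every non-flat compact normal homogeneous Einstein spin manifold of dimension $n\ge9$.
\end{ath}
\begin{proof}
The sectional curvature is non-negative, so $\scal>0$. By \eqref{key} it suffices to show that $\frac{\scal}{2}-2\,\Ric+B$ is positive definite. Lemma \ref{kostant} gives
$$
\tfrac{\scal}{2}-2\,\Ric+B\;\ge\;\tfrac{\scal}{3}-3\,\Rmax+\tfrac{\tr C}{24}\;\ge\;\tfrac{\tr C}{24}\ ,
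$$
and we are done if $C\neq0$.

If $C=0$, then $\tau_p\wedge\tau_p=0$ by \eqref{jacobi}, and \eqref{curv} reduces to $R_{ijkl}=\frac14\tau_{ijp}\tau_{klp}$. The proof of Lemma \ref{kostant} uses only \eqref{jacobi} and \eqref{curv}. Hence we may apply it with the forms $\frac12\tau_p$ in place of the $a^\alpha$ and with $0$ in place of $\tau$. The new $C$ is the Ricci tensor, so the lower bound above becomes $\frac{\scal}{24}>0$.

The last statement follows from Proposition \ref{einstein}.
\end{proof}

Recall that $G/H$ is {\it strongly isotropy irreducible} if the identity component of $H$ acts irreducibly on $\mm$. The invariant metric is then unique up to scale, normal and Einstein. This class contains the irreducible symmetric spaces of compact type, as well as infinite families of non-symmetric spaces. Let $M$ be such a space which is compact, simply connected and spin. By Theorem \ref{normal} we only have to consider $n\le8$.

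For symmetric spaces the answer is given by \cite{HS}, Th.~4.5: the kernel of $Q$ is non-trivial exactly for $\HP^2$, $\Gr_2(\C^4)$, $\G_2/\SO(4)$ and $\SU(3)$, and it consists of parallel sections. (The quadric $Q_4$ in that list is isometric to $\Gr_2(\C^4)$.) By Wolf's classification \cite{wolf}, the remaining spaces with $n\le8$ are the round spheres $\G_2/\SU(3)$ and $\Spin(7)/\G_2$, which are covered by Theorem \ref{thmE}, and the Berger space $\SO(5)/\SO(3)$.

For the Berger space let $V_j$ be the irreducible $\SO(3)$-module of dimension $2j+1$. Then $\hh=V_1$ and $\mm=V_3$. We use the negative of the Killing form of $\gg$ as inner product, so that $2C+4L=\id$. The Casimir operator of $\hh$ acts on $V_j$ as $c\,j(j+1)$, and its trace on $\gg$ is $90\,c=\dim\hh$. Hence
$$
c=\tfrac1{30}\ ,\qquad C=\tfrac25\,\id\ ,\qquad L=\tfrac1{20}\,\id\ ,\qquad\lambda=\tfrac9{20}\ .
$$
The spin module is $V_0\oplus V_3$, so the fibre of $\St$ is $V_1\oplus\dots\oplus V_6$. On it we have $\Cas\ge2c=\frac4{27}\lambda$. Lemma \ref{kostant} now gives
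$$
B\;\ge\;\big(\tfrac4{27}-1-\tfrac76+\tfrac7{27}\big)\lambda\;=\;-\tfrac{95}{54}\,\lambda\;>\;-\tfrac{11}{6}\,\lambda\qquad\mbox{on }\St\ .
$$
Thus $\ker Q=0$ by Proposition \ref{einstein} (compare \cite{ohno} for a different approach to nearly parallel $\G_2$-manifolds). Altogether we obtain

\begin{ath}\label{iso}
Let $M^n$, $n\ge3$, be a compact, simply connected, strongly isotropy irreducible spin manifold. Then $\ker Q\neq0$ if and only if $M$ is homothetic to $\HP^2$, $\Gr_2(\C^4)$, $\G_2/\SO(4)$ or $\SU(3)$. On these spaces all Rarita-Schwinger fields are parallel.
\end{ath}

\subsection{Applications to the index}

For $n=4k$ the index of $D_{TM}$ is the characteristic number $\hat A(M,TM)=\hat A(TM)\,\mathrm{ch}(TM^\C)[M]$, and $\ind Q=\hat A(M,TM)+\hat A(M)$ (cf.\ \cite{HS}, Section~3). Positive Ricci curvature alone does not restrict $\hat A(M,TM)$; see Subsection \ref{fermat}, and \cite{HH} for a much more general statement.

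\begin{ecor}\label{index}
Let $M^{4k}$ be a compact spin manifold with a metric satisfying the hypothesis of Theorem \ref{main}, for instance a non-flat Einstein metric of non-negative sectional curvature with $4k\ge20$. Then
$$
\hat A(M)\;=\;\hat A(M,TM)\;=\;\ind Q\;=\;0\ .
$$
If in addition the first rational Pontryagin class vanishes, and $4k<48$ or $4k=52$, then the Witten genus of $M$ is zero.
\end{ecor}
\begin{proof}
By \eqref{scal} the scalar curvature is non-negative and positive somewhere, so $\hat A(M)=0$. Theorem \ref{main} gives $\hat A(M,TM)=0$.

For the last statement we argue as in \cite{BG}. If $p_1(M)=0$, the Witten genus is a modular form of weight $2k$ for $\mathrm{SL}(2,\mathbb Z)$, whose first two Fourier coefficients are $\hat A(M)$ and $\hat A(M,TM)-4k\,\hat A(M)$ (cf.\ \cite{HBJ}, Section 6.3). Hence it is the square of the discriminant times a modular form of weight $2k-24$. There are no non-zero modular forms of negative weight or of weight $2$.
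\end{proof}

\begin{ere}
Stolz \cite{stolz} conjectured that the Witten genus vanishes on string manifolds of positive Ricci curvature. The corollary confirms this for Einstein metrics of non-negative sectional curvature in the dimensions $24$, $32$, $36$, $40$, $44$ and $52$, where it does not follow from $\hat A(M)=0$.

In dimension $12$ one has $\ind Q=5\hat A(M)+\frac18\sigma(M)$ by \cite{HS}, Prop.~3.1. Thus a compact $12$-dimensional Einstein spin manifold with $\Kmin>\frac{\lambda}{56}>0$ has signature zero.
\end{ere}

\subsection{Fermat hypersurfaces}\label{fermat}

Finally, we show that the assumption on the sectional curvature in Theorem \ref{thmE} cannot be dropped in any even dimension $n\ge6$. Let $X_m\subset\C P^{m+1}$, $m\ge3$, be the Fermat hypersurface of degree $m$. The cases $m=4$ and $m=6$ appear in \cite{HS}. The canonical bundle is $\OO(-2)$, so $X_m$ is spin, and it carries a K\"ahler-Einstein metric of positive scalar curvature by \cite{tian}.

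Let $\mathcal T$ be the holomorphic tangent bundle. On a K\"ahler manifold $D_{TM}$ is, up to a constant, the Dolbeault-Dirac operator with coefficients in $K^{1/2}\otimes(\mathcal T\oplus\mathcal T^*)$ (cf.\ \cite{hitchin}). Therefore
$$
\ker D_{TM}\;\cong\;\bigoplus_q\;H^q(X_m,\mathcal T(-1))\oplus H^q(X_m,\mathcal T^*(-1))\ .
$$
Serre duality gives $\chi(\mathcal T^*(-1))=(-1)^m\chi(\mathcal T(-1))$. From the Euler sequence and the normal bundle sequence we obtain
$$
\chi(\mathcal T(-1))\;=\;(m+2)\,\chi(\OO)-\chi(\OO(-1))-\chi(\OO(m-1))\;=\;m+2-\tbinom{2m}{m+1}\ ,
$$
which is negative for $m\ge3$. For even $m$ it follows that $\hat A(X_m,TX_m)=2\chi(\mathcal T(-1))\neq0$. Together with Proposition \ref{einstein} and Corollary \ref{index} this proves

\begin{epr}
For $m\ge3$ the K\"ahler-Einstein metric on $X_m$ satisfies
$$
\dim\ker Q\;\ge\;2\tbinom{2m}{m+1}-2m-4\;>\;0\ .
$$
For even $m\ge10$ the smooth manifold $X_m$ admits an Einstein metric of positive scalar curvature, but no Einstein metric of non-negative sectional curvature.
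\end{epr}

\end{document}
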